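\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}[section]

\newcommand{\br}[2]{\left\langle #1\right\rangle_{#2}}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the uniform spectral gap]{A short proof of the uniform spectral gap inequality for the attractive logarithmic gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boutiah, Kinzebulatov and Madou showed that the attractive logarithmic gas
with Gaussian confinement in dimension $d\ge3$ has a spectral gap bounded
below independently of the number of particles, provided that the strength
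of attraction is less than $(d-2)^2/(3d)$. We give a short proof. Its only
estimate of a singular term is a weighted Hardy inequality for one pair of
particles, obtained by integrating by parts in the position of one of them.
The proof gives a larger constant and covers strengths less than
$(d-2)^2/(2d)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\textbf{1.}~This note concerns $N$ Brownian particles in $\mathbb R^d$,
$d\ge3$, which attract one another through a logarithmic potential and are
held by harmonic forces near prescribed points $\xi^1,\dots,\xi^N$:
\begin{equation}\label{sde}
 dX_t^i=-\frac{X_t^i-\xi^i}{2s}\,dt
 -\frac\nu N\sum_{j\ne i}\frac{X_t^i-X_t^j}{|X_t^i-X_t^j|^2+\varepsilon}\,dt
 +\sqrt2\,dB_t^i.
\end{equation}
Here $\nu>0$ is the strength of attraction, and $\varepsilon=0$ is the
singular case. As $\varepsilon\downarrow0$, the Hessian of the energy loses
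every lower bound, so convexity gives no information on the rate of
relaxation. Nevertheless, Boutiah, Kinzebulatov and Madou
\cite[Theorem~1]{BKM} found an explicit lower bound on the spectral gap that
does not depend on $N$, $\varepsilon$ or $\xi$. Our purpose is to give a
simpler proof of their theorem.

\medskip

\textbf{2.}~We keep the notation of \cite{BKM}. Up to normalization, the
equilibrium density of \eqref{sde} is $\Gamma_{s,\xi}\psi_\varepsilon$, where
\[
 \Gamma_{s,\xi}(x):=(4\pi s)^{-dN/2}e^{-|x-\xi|^2/(4s)},\qquad
 \psi_\varepsilon(x):=\prod_{i<j}|x^i-x^j|_\varepsilon^{-\nu/N},
\]
and $|z|_\varepsilon:=(|z|^2+\varepsilon)^{1/2}$. The integral of $h$ over
$\mathbb R^{dN}$ against a weight $\rho$ is denoted by $\br{h}{\rho}$.

\begin{theorem}[Uniform spectral gap inequality]\label{main}
Assume that $d\ge3$, $N\ge2$ and $0<\nu<\frac{(d-2)^2}{2d}$, and set
\begin{equation}\label{M}
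 M:=\frac{(d-2)^2-2d\nu}{2\bigl((d-2)^2-d\nu\bigr)}>0.
\end{equation}
If $s>0$, $\varepsilon\ge0$ and $\xi\in\mathbb R^{dN}$, then all real-valued
$f\in L^2_{\Gamma_{s,\xi}\psi_\varepsilon}(\mathbb R^{dN})\cap
W^{1,2}_{\mathrm{loc}}(\mathbb R^{dN})$ satisfy
\begin{equation}\label{gap}
 \br{\Gamma_{s,\xi}|\nabla f|^2}{\psi_\varepsilon}
 \ge\frac Ms\inf_{c\in\mathbb R}
 \br{\Gamma_{s,\xi}|f-c|^2}{\psi_\varepsilon}.
\end{equation}
\end{theorem}

Theorem~1 of \cite{BKM} is the same statement under the condition
$\nu<\frac{(d-2)^2}{3d}$ and with $3d\nu$ in place of $2d\nu$ in \eqref{M}.
It is therefore contained in Theorem~\ref{main}. We do not claim that the new
range or constant is optimal.

Theorem~\ref{main} is proved in Sections~\ref{aux} and~\ref{proof}. Apart
from calculus and basic facts on $L^2$, the proof uses only interior
regularity for elliptic equations with smooth coefficients.

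\begin{remark}
The plan of the proof is that of \cite{BKM}: use the integrated Bochner
criterion, and absorb the singular part of the Hessian by a Hardy inequality.
The term to be absorbed is the weighted integral of
\[
 \frac\nu N\sum_{i<j}\frac{|\nabla_iu-\nabla_ju|^2}{|x^i-x^j|_\varepsilon^2}.
\]
In \cite{BKM} the numerator is bounded by $2|\nabla_iu|^2+2|\nabla_ju|^2$,
and the weight is brought into Hardy's inequality by two ground state
identities. These contain second derivatives of $\log\psi_\varepsilon$, which
produce sums over triples of particles. A second, many-particle weighted
Hardy inequality is then needed to close the estimate
\cite[Lemmas~3.2, 3.4, 3.5 and Propositions~1, 2]{BKM}.

We replace these steps by one observation. For a test function $h$ and a
particle $i$, a single quantity, the norm $\|Y\|$ in
Proposition~\ref{hardy}, bounds the weighted norms of all the $N-1$ functions
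$h/|x^i-x^k|_\varepsilon$. The interaction enters $\|Y\|^2$ through an
average over $k$ of terms controlled by these same norms, so it contributes
only a small multiple of $\|Y\|^2$. The outcome is a Hardy inequality for
each pair separately, with constants free of $N$. It can be applied to
$\nabla_iu-\nabla_ju$ itself, and no triples occur.
\end{remark}

\medskip

\textbf{3.}~The other ingredients are known. For the integrated Bochner
criterion, see Ledoux \cite[Proposition~1.3]{Led} and Cattiaux--Guillin
\cite{CG}. We include its standard proof by duality, with the density
argument of Cordero-Erausquelin, Fradelizi and Maurey \cite{CFM}. This takes
the place of the arguments on self-adjointness, spectral projections and form
domains in \cite{BKM}. Proving Hardy inequalities by integrating a divergence
by parts is the vector field method, see Mitidieri \cite{Mit}. Hardy
inequalities with an $L^2$ remainder were obtained for Gaussian measures by
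Goldstein, Goldstein and Rhandi \cite{GGR}, and for more general weights and
for several fixed poles in \cite{CGRT,CPT}. The elementary inequality
\eqref{sum}, which we use to sum over pairs, also underlies the bound
$(d-2)^2/N$ in the many-particle Hardy inequality of \cite{HHLT}, see
\cite[Lemma~3.2]{BKM}.

Estimates for one particle in the field of the others are a common route to
bounds uniform in $N$. Guillin, Liu, Wu and Zhang \cite{GLWZ} follow it for
regular interactions. For repulsive Coulomb gases, Becker and Menegaki
\cite{BM} and Guillin, Liu, Nectoux and Wu \cite{GLNW} prove a one-particle
Poincar\'e inequality and tensorize it under a Dobrushin condition; see also
Rosenzweig \cite{R} for the planar gas. Here the one-particle estimate is a
Hardy inequality, and no tensorization theorem is needed.

\medskip

\textbf{4.}~The lower heat kernel bound of \cite{BKM} relies on a variant of
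\eqref{gap} in which the interaction is cut off at large distances.
Appendix~\ref{cutoff}, which is not needed for Theorem~\ref{main}, shows that
our proof covers this variant too. We do not revisit the heat kernel bounds
themselves or the two-dimensional theorem of \cite{BKM}.

\section{Notation}

All functions are real-valued. We fix $d,N,\nu,s,\xi$ as in
Theorem~\ref{main}. Until the last step of the proof we also fix
$\varepsilon>0$, so that the weight is smooth and positive.

\begin{itemize}
\item We put $\theta:=d\nu/(d-2)^2$. Thus $0<\theta<\frac12$ and
$M=\frac{1-2\theta}{2(1-\theta)}$.

\item The operators $\nabla_i$ and $\Div_i$ act in $x^i\in\mathbb R^d$. The
operators $\nabla$, $\Div$, $\Delta$ and the Hessian $\nabla^2$ act in all
$dN$ variables.

\item For $i\ne j$, we put $r_{ij}:=|x^i-x^j|_\varepsilon$ and
$K_{ij}:=\nabla_i\log r_{ij}=(x^i-x^j)/r_{ij}^2$.

\item We write $\rho=\rho_\varepsilon:=\Gamma_{s,\xi}\psi_\varepsilon$,
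$U:=-\log\rho$ and $b_i:=-\nabla_i\log\psi_\varepsilon$. Thus
\[
 \nabla_iU=\frac{x^i-\xi^i}{2s}+b_i.
\]

\item For a scalar, vector or matrix function $h$, we put
$\|h\|^2:=\br{|h|^2}{\rho}$, where $|h|^2$ is the sum of the squares of the
entries.

\item We put $\mathcal Au:=-\rho^{-1}\Div(\rho\nabla u)
=-\Delta u+\nabla U\cdot\nabla u$. Integration by parts gives
\begin{equation}\label{green}
 \br{g\,\mathcal Au}{\rho}=\br{\nabla g\cdot\nabla u}{\rho},
 \qquad u\in C_c^\infty,\quad g\in W^{1,2}_{\mathrm{loc}}.
\end{equation}
\end{itemize}

\section{Auxiliary results for the proof of Theorem \ref{main}}\label{aux}

\begin{lemma}\label{pointwise}
For $i\ne j$ and $v=(v_1,\dots,v_N)\in\mathbb R^{dN}$,
\begin{gather}
 |K_{ij}|\le\frac1{r_{ij}},\qquad
 \Div_iK_{ij}\ge\frac{d-2}{r_{ij}^2},\label{K}\\
 |b_i|\le\frac\nu N\sum_{k\ne i}\frac1{r_{ik}},\qquad
 v\cdot(\nabla^2U)v\ge\frac{|v|^2}{2s}
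 -\frac\nu N\sum_{k<l}\frac{|v_k-v_l|^2}{r_{kl}^2}.\label{U}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $K_{ij}$ and on $b_i=\frac\nu N\sum_{k\ne i}K_{ik}$ follow from
$|z|\le|z|_\varepsilon$. The matrix
\[
 \nabla_z^2\log|z|_\varepsilon
 =\frac1{|z|_\varepsilon^2}\Bigl(I-2\frac{z\otimes z}{|z|_\varepsilon^2}\Bigr)
\]
has $d-1$ eigenvalues equal to $|z|_\varepsilon^{-2}$, and the remaining one
is at least $-|z|_\varepsilon^{-2}$. Taking the trace gives the bound on
$\Div_iK_{ij}$. Using the smallest eigenvalue for each pair gives the bound
on $\nabla^2U$.
\end{proof}

\begin{lemma}[Integrated Bochner criterion]\label{criterion}
Let $\lambda>0$. If $\|\mathcal Au\|^2\ge\lambda\|\nabla u\|^2$ for all
$u\in C_c^\infty$, then
\[
 \|\nabla f\|^2\ge\lambda\inf_{c\in\mathbb R}\|f-c\|^2
 \qquad\text{for all }f\in L^2_\rho\cap W^{1,2}_{\mathrm{loc}}.
\]
\end{lemma}

\begin{proof}
Let $g\in L^2_\rho$ be orthogonal to $\mathcal AC_c^\infty$. Then
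$\Div(\rho\nabla g)=0$ in the sense of distributions. Distributional
solutions of a homogeneous elliptic equation with smooth coefficients are
smooth \cite[Chapter~6]{Fol}, so $g\in C^\infty$. For $\chi\in C_c^\infty$,
identity \eqref{green} gives
$\br{\nabla g\cdot\nabla(\chi^2g)}{\rho}=\br{g\,\mathcal A(\chi^2g)}{\rho}=0$,
and hence
\[
 \|\nabla(\chi g)\|^2
 =\br{\nabla g\cdot\nabla(\chi^2g)}{\rho}+\|g\nabla\chi\|^2
 =\|g\nabla\chi\|^2.
\]
Take $\chi=1$ on $\{|x|\le R\}$ with $|\nabla\chi|\le1/R$, and let
$R\to\infty$. This shows that $g$ is constant.

By orthogonal decomposition of $f$, there are therefore $c\in\mathbb R$ and
$u_n\in C_c^\infty$ such that $\mathcal Au_n\to f-c$ in $L^2_\rho$. We may
assume that $\|\nabla f\|<\infty$. By \eqref{green} and the hypothesis,
\[
 \br{(f-c)\mathcal Au_n}{\rho}=\br{\nabla f\cdot\nabla u_n}{\rho}
 \le\lambda^{-1/2}\|\nabla f\|\,\|\mathcal Au_n\|.
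\]
In the limit, $\|f-c\|^2\le\lambda^{-1/2}\|\nabla f\|\,\|f-c\|$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Weighted Hardy inequality for one pair}

\begin{proposition}\label{hardy}
For $i\ne j$ and $h\in C_c^\infty(\mathbb R^{dN})$,
\begin{equation}\label{hardy2}
 \nu\Bigl\|\frac h{r_{ij}}\Bigr\|^2
 \le\frac1{2(1-\theta)}\Bigl(\|\nabla_ih\|^2+\frac\theta s\|h\|^2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put
\begin{equation}\label{Y}
 Y:=h\nabla_iU-2\nabla_ih=h\,\frac{x^i-\xi^i}{2s}+hb_i-2\nabla_ih.
\end{equation}
Then $\nabla_i(h^2\rho)=-hY\rho$. Hence, for every smooth
$F:\mathbb R^{dN}\to\mathbb R^d$,
\begin{equation}\label{ibp}
 \br{h^2\Div_iF}{\rho}=\br{hF\cdot Y}{\rho}.
\end{equation}

1.~Take $F=K_{ik}$. By \eqref{K} and the Cauchy--Schwarz inequality,
$(d-2)\|h/r_{ik}\|^2\le\|h/r_{ik}\|\,\|Y\|$, that is,
\begin{equation}\label{poles}
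 \Bigl\|\frac h{r_{ik}}\Bigr\|\le\frac{\|Y\|}{d-2}
 \qquad\text{for every }k\ne i.
\end{equation}
(This is the classical Hardy inequality for $h\sqrt\rho$ in the variable
$x^i$.)

2.~To estimate $\|Y\|^2$, take the scalar product of \eqref{Y} with $Y$ in
$L^2_\rho$. The three resulting terms satisfy
\begin{align*}
 \br{h\,\frac{x^i-\xi^i}{2s}\cdot Y}{\rho}&=\frac d{2s}\|h\|^2,\\
 \br{hb_i\cdot Y}{\rho}
 &\le\frac\nu N\sum_{k\ne i}\Bigl\|\frac h{r_{ik}}\Bigr\|\,\|Y\|
 \le\frac\nu{d-2}\|Y\|^2,\\
 -2\br{\nabla_ih\cdot Y}{\rho}
 &\le\frac{2\nu}{(d-2)^2}\|Y\|^2+\frac{(d-2)^2}{2\nu}\|\nabla_ih\|^2.
\end{align*}
The first line is \eqref{ibp} with $F=(x^i-\xi^i)/(2s)$, the second follows
from \eqref{U} and \eqref{poles}, and the third is Young's inequality. The
coefficients of $\|Y\|^2$ add up to $\theta$, so
\[
 (1-\theta)\|Y\|^2
 \le\frac{(d-2)^2}{2\nu}\|\nabla_ih\|^2+\frac d{2s}\|h\|^2
 =\frac{(d-2)^2}{2\nu}\Bigl(\|\nabla_ih\|^2+\frac\theta s\|h\|^2\Bigr).
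\]
Inserting this in \eqref{poles} with $k=j$ gives \eqref{hardy2}.
\end{proof}

\subsection{Bochner identity}

\begin{proposition}\label{coercive}
For $u\in C_c^\infty(\mathbb R^{dN})$, we have
$\|\mathcal Au\|^2\ge\frac Ms\|\nabla u\|^2$.
\end{proposition}

\begin{proof}
Differentiation gives
$\nabla\mathcal Au=\mathcal A\nabla u+(\nabla^2U)\nabla u$, where
$\mathcal A$ acts on each component. Using \eqref{green} twice, we obtain the
Bochner identity
\[
 \|\mathcal Au\|^2=\br{\nabla u\cdot\nabla\mathcal Au}{\rho}
 =\|\nabla^2u\|^2+\br{\nabla u\cdot(\nabla^2U)\nabla u}{\rho}.
\]
Put $h_{ij}:=\nabla_iu-\nabla_ju$. By \eqref{U},
\begin{equation}\label{bochner}
 \|\mathcal Au\|^2\ge\|\nabla^2u\|^2+\frac1{2s}\|\nabla u\|^2
 -\frac\nu N\sum_{i<j}\Bigl\|\frac{h_{ij}}{r_{ij}}\Bigr\|^2.
\end{equation}
Any vectors $a_1,\dots,a_N$ of a Euclidean space satisfy
\begin{equation}\label{sum}
 \frac1N\sum_{i<j}|a_i-a_j|^2
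 =\sum_i|a_i|^2-\frac1N\Bigl|\sum_ia_i\Bigr|^2\le\sum_i|a_i|^2.
\end{equation}
Apply Proposition~\ref{hardy} to each of the $d$ components of $h_{ij}$,
bounding $|\nabla_ih_{ij}|$ by $|\nabla h_{ij}|$. Then use \eqref{sum} with
$a_i=\nabla(\nabla_iu)$ and with $a_i=\nabla_iu$. This gives
\begin{align*}
 \frac\nu N\sum_{i<j}\Bigl\|\frac{h_{ij}}{r_{ij}}\Bigr\|^2
 &\le\frac1{2(1-\theta)}\cdot\frac1N\sum_{i<j}
 \Bigl(\|\nabla h_{ij}\|^2+\frac\theta s\|h_{ij}\|^2\Bigr)\\
 &\le\frac1{2(1-\theta)}\Bigl(\|\nabla^2u\|^2+\frac\theta s\|\nabla u\|^2\Bigr).
\end{align*}
We substitute this in \eqref{bochner}. Since $2(1-\theta)>1$, the total
coefficient of $\|\nabla^2u\|^2$ is positive. The coefficient of
$\|\nabla u\|^2$ is
$\frac1s\bigl(\frac12-\frac\theta{2(1-\theta)}\bigr)=\frac Ms$.
\end{proof}

\subsection{End of the proof}\label{end}

\emph{Step 1}. For $\varepsilon>0$, inequality \eqref{gap} follows from
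Proposition~\ref{coercive} and Lemma~\ref{criterion} with $\lambda=M/s$.

\smallskip
\noindent\emph{Step 2}. It remains to treat the singular weight $\rho_0$.
Let $f\in L^2_{\rho_0}\cap W^{1,2}_{\mathrm{loc}}$. We may assume that
$E:=\frac sM\br{|\nabla f|^2}{\rho_0}$ is finite. As $\varepsilon\downarrow0$,
the weights $\rho_\varepsilon$ increase to $\rho_0$ almost everywhere. In
particular, $f\in L^2_{\rho_\varepsilon}$. For $\varepsilon>0$ the function
$\psi_\varepsilon$ is bounded, so $\rho_\varepsilon$ has finite mass, and
\[
 q_\varepsilon(c):=\br{|f-c|^2}{\rho_\varepsilon}
\]
is a quadratic polynomial in $c$ with positive leading coefficient. By
Step~1, its minimum is at most $E$. Thus the sets
$\{c:q_\varepsilon(c)\le E\}$ are nonempty compact intervals. They decrease as
$\varepsilon\downarrow0$, and so have a common point $c$. Monotone convergence
gives $\br{|f-c|^2}{\rho_0}\le E$, which proves \eqref{gap} for
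$\varepsilon=0$. \hfill\qed

\appendix

\section{The cutoff weight}\label{cutoff}

Let $a\in C^{1,1}_{\mathrm{loc}}((0,\infty))$ satisfy
\begin{equation}\label{a}
 -1\le ra'(r)\le0,\qquad r^2a''(r)\le2\quad\text{a.e.},
\end{equation}
and put
$\varphi_{s,\varepsilon}(x):=\exp\bigl(\frac\nu N\sum_{i<j}
a(s^{-1/2}|x^i-x^j|_\varepsilon)\bigr)$.
The cutoff weight of \cite{BKM} is of this form, with $ra'(r)$ equal to $-1$
on $(0,1)$, to $r-2$ on $[1,2]$, and to $0$ on $(2,\infty)$. The next theorem
contains \cite[Theorem~4]{BKM}, which assumes $\nu<\frac{(d-2)^2}{5d}$ and has
a smaller constant.

\begin{theorem}
Let $d\ge3$, $N\ge2$ and $0<\nu<\frac{(d-2)^2}{4d}$. Then the conclusion of
Theorem~\ref{main} holds with $\varphi_{s,\varepsilon}$ in place of
$\psi_\varepsilon$ and with $2\nu$ in place of $\nu$ in \eqref{M}.
\end{theorem}

\begin{proof}
Suppose first that $\varepsilon>0$ and that $a$ is smooth. The pair potential
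is $W(z)/N$, where $W(z):=-\nu a(s^{-1/2}|z|_\varepsilon)$. Since
$z\mapsto|z|_\varepsilon$ is convex and $1$-Lipschitz, the chain rule and
\eqref{a} give
\[
 |\nabla W(z)|\le\frac\nu{|z|_\varepsilon},\qquad
 \nabla^2W(z)\ge-\frac{2\nu}{|z|_\varepsilon^2}\,I.
\]
Hence \eqref{U} holds for the new weight with $2\nu$ in place of $\nu$.
Lemma~\ref{criterion} and Propositions~\ref{hardy} and~\ref{coercive} use
nothing about the interaction except its smoothness and \eqref{U}. This
proves the assertion in the smooth case.

For general $a$, put $a_\delta(r):=\int a(e^tr)\omega_\delta(t)\,dt$, where
$\omega_\delta$ is a smooth probability density supported in
$[-\delta,\delta]$. Then $a_\delta$ is smooth, satisfies \eqref{a}, and
$|a_\delta-a|\le\delta$. The ratio of the corresponding weights tends to $1$
uniformly as $\delta\downarrow0$, so the inequality passes to the limit.
Finally, $a$ is non-increasing, so $\varphi_{s,\varepsilon}$ is bounded for
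$\varepsilon>0$ and increases to $\varphi_{s,0}$ almost everywhere as
$\varepsilon\downarrow0$. Step~2 of Section~\ref{end} therefore gives the
case $\varepsilon=0$.
\end{proof}

\end{document}
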